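\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\QZ}{{\mathbf Q}/{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\newcommand{\RP}{{\mathbf{RP}}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\wg}{{\rm wgt}}

\begin{document}

\title[Finite fundamental groups]{Motion planning in spaces with finite fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite groups $G$ and all integers $n\ge 2$ for which the bound $\tc(X)\le 2n+1$ is attained by an $n$-dimensional complex $X$ with fundamental group $G$. As an application we compute the topological complexity of all spherical $3$-manifolds.
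\end{abstract}

\maketitle

\section{Introduction}

A robot whose states form a space $X$ needs a rule telling it how to travel from any state to any other. Unless $X$ is contractible, no such rule is continuous. Farber's topological complexity \cite{F1} counts the continuous pieces that are required: $\tc(X)$ is the least number of open sets covering $X\times X$ over each of which the end point fibration $X^{[0,1]}\to X\times X$ has a section. Many recent papers subtract one from this number; we have converted their results.

A connected cell complex of dimension $n$ satisfies
\begin{equation}\label{bound}
\tc(X)\le 2n+1,
\end{equation}
see \cite{F1}. Costa and Farber \cite{CF} proved that (\ref{bound}) is never attained if $\pi_1(X)=\Z_2$, and they found the dimensions in which it is attained if $\pi_1(X)=\Z_3$. They raised the question of what happens for other small groups. In this paper we decide when (\ref{bound}) is sharp for every finite group and in every dimension.

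A finite group is {\it $p$-nilpotent} if it retracts onto a Sylow $p$-subgroup. By a {\it quaternion group} we mean a generalized quaternion group of order $2^a\ge 8$. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\begin{theorem}\label{main}
Let $G$ be a finite group and $n\ge 2$. Suppose that, for some prime $p$, a Sylow $p$-subgroup $P$ of $G$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $P$ is neither cyclic nor quaternion;
\item[(ii)] $P$ is cyclic, $G$ is $p$-nilpotent, $n=2m$ is even, and $|P|$ does not divide $\binom{2m}{m}$;
\item[(iii)] $P$ is quaternion, $\alpha(n)\le 2$, and in addition $G$ is $2$-nilpotent, or $n=2$, or $n\equiv 0,1 \pmod 4$.
\end{itemize}
Then the $n$-skeleton $X$ of any complex $K(G,1)$ has $\tc(X)=2n+1$. In all other cases
$$\tc(X)\le 2n$$
for every connected $n$-dimensional cell complex $X$ with $\pi_1(X)=G$.
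\end{theorem}

For $G=\Z_2$ and $G=\Z_3$ these are the two results of \cite{CF} just quoted. For the quaternion group $Q_8$ the bound (\ref{bound}) is attained in dimensions $2,3,4,5,6,8,9,10,12,16,\dots$, and for the binary icosahedral group in dimensions $2,4,5,8,9,12,16,\dots$

The results of \cite{CF} were extended to closed manifolds with certain abelian fundamental groups by Cohen and Vandembroucq \cite{CV}; see also \cite{CCGHV}. Among nonabelian groups, Iwase and Miyata \cite{IM} proved that $\tc(S^3/Q_8)=7$, and Minowa \cite{M1} proved the same for $S^3/Q_{8m}$. Kishimoto and Minowa \cite{KM} studied the topological complexity of Milnor's spaces $B_nG$. By \cite{KM} and \cite{M2} it is asymptotic to $2n$ for every nontrivial finite group. As $B_nG$ is the $n$-skeleton of a $K(G,1)$, Theorem \ref{main} says exactly which terms of this sequence are maximal. We do not compute the other terms in general; for $G=\Z_2$ that is the immersion problem for real projective spaces \cite{FTY}.

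We can now list the finite groups which behave like $\Z_2$.

\begin{corollary}
For a nontrivial finite group $G$, the inequality $\tc(X)\le 2\dim(X)$ holds for all complexes with $\pi_1(X)=G$ if and only if $G$ is dihedral of order $2q$ with $q\ge 1$ odd. For any other $G$ it fails already in dimension two.
\end{corollary}

\begin{proof}
These dihedral groups have cyclic Sylow subgroups and abelianization $\Z_2$, and $\binom{2m}{m}$ is even, so (i)--(iii) never hold. Conversely, let (i)--(iii) fail for $n=2$. Then all Sylow subgroups are cyclic, so $G=\Z_q\rtimes\Z_l$ with $q,l$ coprime and $\Z_q=[G,G]$, see \cite[\S 7.6]{Go}. This group is $p$-nilpotent for each prime $p$ dividing $l$. Hence $l=2$, and $\Z_2$ acts by inversion.
\end{proof}

Our second application concerns spherical space forms.

\begin{theorem}\label{forms}
Let $X=S^n/G$, where $n\ge 2$ and $G$ is a finite group acting freely and orthogonally. Then $\tc(X)=2n+1$ if and only if $n=3$ and $G$ is $2$-nilpotent with quaternion Sylow $2$-subgroups. In all other cases with $n=3$ and $|G|\ge 3$ one has $\tc(X)=6$.
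\end{theorem}

For instance, the Poincar\'e homology sphere has $\tc=6$. Three-dimensional lens spaces were treated in \cite{FG}, and the remaining values $\tc(S^3)=2$ and $\tc(\RP^3)=4$ are in \cite{F1}, \cite{FTY}.

\section{Reduction to Sylow subgroups}

Let $G\times G$ act on the set $G$ by $(g,h)x=gxh^{-1}$. The {\it canonical class} $\vv\in H^1(G\times G;I)$ is the class of the extension $0\to I\to \Z[G]\to \Z\to 0$. We write $\vv$ also for its pull-backs, and $I^N$ for the $N$-th tensor power of $I$. We rely on Theorem 7 of \cite{CF}: {\it a connected cell complex $X$ of dimension $n\ge 2$ has $\tc(X)\le 2n$ if and only if $\vv^{2n}=0$ in $H^{2n}(X\times X;I^{2n})$.}

Call a pair $(K,L)$ of subgroups of $G$ {\it $n$-essential} if $\vv^{2n}$ is nonzero on the product $BK^{(n)}\times BL^{(n)}$ of the $n$-skeleta of their classifying spaces. By cellular approximation this does not depend on the chosen models.

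\begin{lemma}\label{sylow}
If some pair $(K,L)$ is $n$-essential then $\tc(BG^{(n)})=2n+1$. If $(P,P)$ is $n$-essential for no Sylow subgroup $P$, then $\tc(X)\le 2n$ for every $n$-dimensional $X$ with $\pi_1(X)=G$.
\end{lemma}

\begin{proof}
We may take $BK^{(n)}\times BL^{(n)}$ to be a covering of $BG^{(n)}\times BG^{(n)}$, which gives the first claim. In the second case the transfer shows that $\vv^{2n}$, as a class on $BG^{(n)}\times BG^{(n)}$, is annihilated by all the numbers $[G:P]^2$. So it is zero. The classifying map of $X$ deforms into $BG^{(n)}$.
\end{proof}

Let $\Gamma$ be a subgroup of $G\times G$. We write $H^\Gamma_\ast$ and $H_\Gamma^\ast$ for Borel equivariant homology and cohomology, with integer coefficients unless others are shown. In a $\Gamma$-complex the stabilizer of a cell is assumed to fix it pointwise.

A subgroup of $\Gamma$ is {\it admissible} if it fixes a point of $G$, that is, if it has the form $\{(xhx^{-1},h): h\in H\}$ with $x\in G$. A $\Gamma$-complex is {\it admissible} if all its stabilizers are. This family of subgroups was introduced in \cite{FGLO}. The formal facts below are versions of those in \cite{FG}, \cite{FGLO} and \cite{FM}.

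The class $\vv$ vanishes on admissible subgroups. A $\Gamma$-complex of dimension $<N$ is covered by $N$ invariant open sets, each deforming onto a disjoint union of orbits. Therefore
\begin{equation}\label{vanish}
\vv^N=0 \mbox{ in } H^N_\Gamma(T;I^N)\quad\mbox{if $T$ is admissible and $\dim T<N$.}
\end{equation}

The join $T_N$ of $N$ copies of $G$ is a finite admissible complex of dimension $N-1$. Its augmented chain complex is the $N$-th tensor power of $\Z[G]\to\Z$, so the exact sequence
$$0\to I^N\to C_{N-1}(T_N)\to\dots\to C_0(T_N)\to\Z\to 0$$
represents $\pm\vv^N$. This has two consequences. First, if $\vv^N$ vanishes on a free $\Gamma$-complex $U$, there is an equivariant augmentation preserving chain map
\begin{equation}\label{chain}
C_\ast(U)\to C_\ast(T_N).
\end{equation}
Second, every $\Gamma$-pair $(U,U')$ has an exact Gysin sequence
\begin{equation}\label{gysin}
H^\Gamma_j((U,U')\times T_N)\to H_j^\Gamma(U,U')\xrightarrow{\ \vv^N\cap\ } H^\Gamma_{j-N}(U,U';I^N).
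\end{equation}

Let $F_d\subset H_\ast(\Gamma)$ be the kernel of the cap product with $\vv^{d+1}$. By (\ref{vanish}) and (\ref{gysin}), {\it a class lies in $F_d$ if and only if it comes from $H^\Gamma_\ast(T)$ for some admissible $T$ of dimension $\le d$.} Inclusions of subgroups and transfers preserve $F_d$.

For an abelian group $A$ and $c\in H^\ast(\Gamma;A)$, write $\wg(c)\ge N$ if $c$ vanishes on all finite admissible complexes of dimension $<N$. Such a class annihilates $F_{N-1}$. By (\ref{chain}) it also vanishes on every free $\Gamma$-complex on which $\vv^N$ vanishes.

\section{Proof of Theorem \ref{main}: non-quaternion Sylow subgroups}

A $p$-group which is neither cyclic nor quaternion contains $\Z_p\times\Z_p$, see \cite[\S VI.9]{Br}. Case (i) is therefore covered by the next statement.

\begin{proposition}
If $V\cong\Z_p\times\Z_p$ is a subgroup of $G$, then $(V,V)$ is $n$-essential for all $n$.
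\end{proposition}

Grant, Lupton and Oprea \cite{GLO} bound $\tc$ from below using two subgroups whose conjugates intersect trivially. Suitable subgroups need not exist here, and we replace one of them by a shifted cyclic subgroup in the sense of Carlson \cite{Ca}.

\begin{proof}
Let $a,b$ generate $V$, let $\F$ be the field with $p^2$ elements, and choose $\lambda\in\F$ outside the prime field. The element
$$s=(a-1)+\lambda(b-1)\in\F[V]$$
satisfies $s^p=0$. For any $v\ne 1$ in $V$, the elements $s$ and $v-1$ are linearly independent modulo the square of the augmentation ideal. So they generate $\F[V]$, and by counting dimensions
\begin{equation}\label{split}
\F[V]=\F[s]\otimes\F[\langle v\rangle].
\end{equation}

Put $\Gamma=V\times\langle a\rangle$ and $\Lambda=\F[s]\otimes\F[\langle a\rangle]\subset\F[\Gamma]$. A nontrivial admissible subgroup $H\subset\Gamma$ is generated by an element $(v,a)$ with $v\neq 1$. Then $\F[\Gamma/H]=\F[V]$, with $(1,a)$ acting as $v^{-1}$. By (\ref{split}) both $\F[\Gamma/H]$ and $\F[\Gamma]$ are free over $\Lambda$. Hence $C_\ast(T_{2n};\F)$ is a complex of free $\Lambda$-modules.

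Let $R$ and $R'$ be the minimal free resolutions of $\F$ over $\F[s]$ and $\F[\langle a\rangle]$. They have rank one in each degree. The universal cover $\tilde X$ of $X=BV^{(n)}$ is $(n-1)$-connected, so both truncations $R_{\le n}$ and $R'_{\le n}$ map to $C_\ast(\tilde X;\F)$. If $\vv^{2n}$ vanished on $X\times X$, then (\ref{chain}) would give augmentation preserving $\Lambda$-chain maps
$$R_{\le n}\otimes R'_{\le n}\to C_\ast(\tilde X\times\tilde X;\F)\to C_\ast(T_{2n};\F)\to R\otimes R'.$$
The composite is homotopic to the inclusion. After applying $\F\otimes_\Lambda-$, the first and the last complex have zero differential. So the composite becomes equal to the inclusion, and is nonzero in degree $2n$. This is impossible, since $C_{2n}(T_{2n})=0$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $P$ be a cyclic Sylow $p$-subgroup of $G$. Then $(P,P)$ is $n$-essential if and only if condition {\rm (ii)} holds.
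\end{proposition}

\begin{proof}
Embed $P$ in $S^1$ and put $\Gamma=P\times P$. Let $y_1,y_2\in H^2(\Gamma)$ be the Chern classes of the two projections. Let $L=BP$ be the infinite lens space, with one cell in each dimension.

Suppose that the automorphism $h\mapsto h^w$ of $P$ is induced by a conjugation in $G$. Then the character $\chi_w(g,h)=gh^{-w}$ has admissible kernel. The unit spheres of the representations $n\chi_1$ and $(n-1)\chi_1\oplus\chi_w$ are admissible and have dimension $2n-1$. By (\ref{vanish}), $\vv^{2n}$ is divisible by both Euler classes:
\begin{equation}\label{two}
\vv^{2n}=(y_1-y_2)^n\mu=(y_1-y_2)^{n-1}(y_1-wy_2)\mu',
\end{equation}
where $\mu,\mu'\in H^0(\Gamma;I^{2n})$. On $L^{(n)}\times L^{(n)}$ we have
\begin{equation}\label{binom}
(y_1-y_2)^n=\begin{cases}0& \mbox{if $n$ is odd},\\ (-1)^m\binom{2m}{m}y_1^my_2^m&\mbox{if $n=2m$},\end{cases}
\end{equation}
and $y_1^my_2^m$ has order $|P|$. If (\ref{binom}) is zero, then $(P,P)$ is not $n$-essential by (\ref{two}).

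Let $G$ be $p$-nilpotent. Applying a retraction $G\to P$, we see that all admissible subgroups of $\Gamma$ lie in the diagonal. They act trivially on the sphere of $n\chi_1$, so every admissible complex of dimension $<2n$ maps equivariantly to this sphere. Thus $\wg((y_1-y_2)^n)\ge 2n$, and $(P,P)$ is $n$-essential whenever (\ref{binom}) is nonzero. (For $G=P$ this is the weight argument of \cite{FG} and \cite{CF}; subgroups with diagonal stabilizers are used in \cite{KM}.)

Now let $G$ not be $p$-nilpotent. By Burnside's transfer theorem \cite[\S 7.4]{Go}, the group $N_G(P)/C_G(P)$ is nontrivial. Its order is prime to $p$, so we may take $w\not\equiv 1\pmod p$. Put
$$A=I^{2n}/(N_1I^{2n}+N_2I^{2n}),$$
where $N_1,N_2$ are the norm elements of the two factors of $\Gamma$. For $i+j=n$, the top cellular cohomology group of $L^{(2i)}\times L^{(2j)}$ with coefficients in $I^{2n}$ maps onto $A$, isomorphically if $i,j>0$, and $y_1^iy_2^j\mu$ goes to the residue $[\mu]$. We may therefore compare coefficients in (\ref{two}) as elements of $A$. Those of $y_1^n$ and $y_1^{n-1}y_2$ give
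$$[\mu]=[\mu'],\qquad n[\mu]=(n-1+w)[\mu'].$$
So $(w-1)[\mu]=0$. Also $|P|[\mu]=[N_1\mu]=0$. Hence $[\mu]=0$, and $\vv^{2n}$ vanishes on $L^{(n)}\times L^{(n)}$.
\end{proof}

\section{A homological criterion for quaternion groups}

We realize a quaternion group as $Q=C\cup C\qj\subset S^3\subset\HH$, where $C\subset S^1$ is cyclic. Recall that $H_j(Q)=0$ for even $j>0$. From now on
$$n=4k+r,\qquad 0\le r\le 3.$$
Fix two embeddings of $Q$ in $G$, with images $K$ and $L$, and identify $\Gamma=Q\times Q$ with $K\times L$. Put $M=S^{4k+3}/Q$ and let
$$z\in H_{8k+6}(\Gamma)$$
be the image of the fundamental class of $M\times M$. If $r\le 1$, let $J\subset H_{8k+6}(\Gamma)$ be generated by the cross products in which one factor has degree one. If $r\ge 2$, let $J=0$.

The following criterion removes the local coefficients from the problem.

\begin{proposition}\label{crit}
The pair $(K,L)$ is $n$-essential if and only if $z\notin F_{2n-1}+J$.
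\end{proposition}

\begin{proof}
Triangulate $M$, and form $B=BQ$ by attaching cells of dimension $\ge 4k+4$. Then $X=M^{(n)}$ is the $n$-skeleton of $B$. Put $s=3-r$. The complement $M-X$ deforms onto the dual $(s-1)$-skeleton $Y$, which is empty if $s=0$. Poincar\'e duality gives
$$H^{2n}(X\times X;I^{2n})\cong H_{2s}((M,Y)^2;I^{2n})\cong H_{2s}((B,Y)^2;I^{2n}),$$
where $(B,Y)^2=(B\times B,U)$ and $U=B\times Y\cup Y\times B$. The second isomorphism holds because the added relative cells have dimension at least $4k+4+s\ge 2s+2$. The class $\vv^{2n}$ corresponds to $\vv^{2n}\cap z'$, where $z'$ is the image of $z$ in $H_{8k+6}(B\times B,U)$.

Let a tilde denote the covering with group $Q$ or $\Gamma$. By (\ref{gysin}), $\vv^{2n}\cap z'=0$ if and only if $z'$ comes from
$$H^\Gamma_{8k+6}((\tilde B\times\tilde B,\tilde U)\times T_{2n}).$$
We claim that $H^\Gamma_{8k+6}(T_{2n})$ maps onto this group. Admissible subgroups project injectively to both factors of $\Gamma$. Hence $\Gamma$ acts freely on $\tilde Y\times T_{2n}$, whichever factor acts on $\tilde Y$, and on $\tilde Y\times\tilde Y\times T_{2n}$. These complexes have dimension at most $8k+4$ and $8k+3$ respectively. The Mayer--Vietoris sequence gives $H^\Gamma_{8k+5}(\tilde U\times T_{2n})=0$, which proves the claim.

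Thus $\vv^{2n}$ vanishes on $X\times X$ if and only if $z$ lies in the sum of $F_{2n-1}$ and the image of $H_{8k+6}(U)$. Since $\dim Y\le 2$, the group $H_{8k+6}(U)$ is generated by classes from $B\times Y$ and $Y\times B$. By the K\"unneth theorem, $H_{8k+6}(B\times Y)=H_{8k+5}(B)\otimes H_1(Y)$. Finally, $H_1(Y)$ is zero for $r\ge 2$ and maps onto $H_1(B)$ for $r\le 1$. So the image is $J$.
\end{proof}

We shall also use the following observation several times.

\begin{lemma}\label{sphere}
Let $Q$ act on $S^2$ so that $C$ acts trivially and $\qj$ antipodally. Let a group $\Lambda$ act on $S^2$ through a homomorphism to $Q$. Then for any $\Lambda$-pair the projection $(U,U')\times S^2\to(U,U')$ is surjective in equivariant homology and injective in equivariant cohomology, with any coefficients.
\end{lemma}

\begin{proof}
It suffices to show that the twisted Euler class vanishes. This class comes from $H^3(BN;\Z^-)$, where $N=S^1\cup S^1\qj$ and $\Z^-$ is the sign module. The space $BN$ fibres over the $3$-connected space $BS^3$ with fibre $\RP^2$, so this group is zero.
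\end{proof}

\section{Proof of Theorem \ref{main}: upper bounds in the quaternion case}

Let $Q$ be a quaternion Sylow subgroup of $G$ and let $K=L=Q$, with equal embeddings. We show that $z\in F_{2n-1}+J$ whenever (iii) fails.

The group $S^3\times S^3$ acts on $\HH$ by $(g,h)x=gxh^{-1}$. Let $W_i$ be the unit sphere of $\HH^{i+1}$. Restricted to the torus $S^1\times S^1$, the representation $\HH$ is the sum of the characters $\chi_1=gh^{-1}$ and $\chi_{-1}=gh$. Their kernels in $C\times C$ fix the elements $1$ and $\qj$ of $G$. Hence
\begin{equation}\label{CC}
\mbox{the unit sphere of $a\chi_1\oplus b\chi_{-1}$ is admissible for $C\times C$.}
\end{equation}
Write $H^\ast(BS^3\times BS^3)=\Z[e_1,e_2]$, where $e_1,e_2$ restrict to $y_1^2,y_2^2$ on the torus. With a suitable orientation, the Euler class of $\HH$ is $e=e_1-e_2$.

Let $\zeta_{i,l}\in H_{4i+4l+6}(\Gamma)$ be the class of the manifold $(W_i\times S^{4l+3})/\Gamma$, where $\Gamma$ acts on $S^{4l+3}$ through its second factor. The bundle $B\Gamma\to BS^3\times BS^3$ has a closed oriented $6$-manifold as fibre, so it has a homology transfer raising degrees by $6$. The class $z$ is the transfer of $[\HH P^k\times\HH P^k]$. The class $\zeta_{i,l}$ is the transfer of the class of an $\HH P^i$-bundle over $\HH P^l$, on which $e^{i+1}=e_2^{l+1}=0$ and $e^ie_2^l$ has value $\pm 1$. Up to sign, these bundles form the basis dual to $\{e^ie_2^l\}$. Evaluating $e^{2k-l}e_2^l$ on $\HH P^k\times\HH P^k$, we obtain
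\begin{equation}\label{expand}
z=\sum_{l=0}^k\pm\binom{2k-l}{k}\zeta_{2k-l,l}.
\end{equation}

\begin{lemma}\label{levels}
One has $\zeta_{i,l}\in F_{4i+7}$, $\ 2\zeta_{i,l}\in F_{4i+5}$ and $4\zeta_{i,l}\in F_{4i+3}$.
\end{lemma}

\begin{proof}
The class $\zeta_{i,l}$ comes from $H_\ast^\Gamma(W_i)$. By transfer, $2\zeta_{i,l}$ comes from $H_\ast^{Q\times C}(W_i)$ and $4\zeta_{i,l}$ from $H_\ast^{C\times C}(W_i)$. Apply Lemma \ref{sphere} once for each factor $Q$. The three classes then come from
$$H_\ast^{Q\times Q}(W_i\times S^2\times S^2),\qquad H_\ast^{Q\times C}(W_i\times S^2),\qquad H_\ast^{C\times C}(W_i).$$
All stabilizers here lie in $C\times C$, and they are admissible by (\ref{CC}).
\end{proof}

\begin{lemma}\label{torus}
Let $k\ge 1$. If $r=1$ then $4\zeta_{2k,0}\in F_{2n-1}+J$. If $r=0$ then $8\zeta_{2k,0}\in F_{2n-1}+J$.
\end{lemma}

\begin{proof}
Let $c:H_{8k+6}(\Gamma)\to\QZ$ be any homomorphism vanishing on $F_{2n-1}+J$. Compose it with
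\begin{equation}\label{tr}
H_{8k+4}(BS^1\times BS^1)\to H_{8k+6}(C\times C)\to H_{8k+6}(\Gamma),
\end{equation}
where the first map is the transfer of a torus bundle. The result is a form $f(y_1,y_2)$ of degree $4k+2$ with coefficients in $\QZ$. Its coefficient of $y_1^ay_2^b$ is, up to sign, the value of $c$ on $S^{2a+1}/C\times S^{2b+1}/C$. Since $c(J)=0$, the coefficients of $y_1^{4k+2}$ and $y_2^{4k+2}$ vanish.

For $a+b=n$, the class $c$ vanishes on the sphere in (\ref{CC}). By naturality of the transfer, $f$ vanishes in the $S^1\times S^1$-equivariant cohomology of this sphere. So $f$ is divisible by $(y_1-y_2)^a(y_1+y_2)^b$.

If $n=4k+1$, then $f$ is $(y_1-y_2)^n$ times a linear form, and the two vanishing coefficients force $f=0$. If $n=4k$, we find in the same way
$$f=\beta\, y_1y_2(y_1-y_2)^{n}=\beta'\, y_1y_2(y_1-y_2)^{n-1}(y_1+y_2)$$
with $\beta,\beta'\in\QZ$. Cancelling the monic common factor gives $\beta=\beta'=-\beta$, so $2f=0$.

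The class $4\zeta_{2k,0}$ is represented by $(W_{2k}\times S^3)/(C\times C)$, so it lies in the image of (\ref{tr}). Thus every such $c$ annihilates $4\zeta_{2k,0}$ if $r=1$, and $8\zeta_{2k,0}$ if $r=0$.
\end{proof}

Let $k\ge 1$. The terms of (\ref{expand}) with $l\ge 2$ lie in $F_{8k-1}$. The exact power of $2$ dividing $\binom{2k}{k}=2\binom{2k-1}{k}$ is $2^{\alpha(k)}$. Hence
\begin{equation}\label{short}
z\in \Z\cdot 2^{\alpha(k)}\zeta_{2k,0}+\Z\cdot 2^{\alpha(k)-1}\zeta_{2k-1,1}+F_{8k-1}.
\end{equation}
The condition $\alpha(n)\ge 3$ splits into four cases, in which Lemmas \ref{levels} and \ref{torus} give:
$$
\begin{array}{llll}
r=0,&\alpha(k)\ge 3:\quad& 8\zeta_{2k,0}\in F_{8k-1}+J,\quad&4\zeta_{2k-1,1}\in F_{8k-1};\\
r=1,&\alpha(k)\ge 2:& 4\zeta_{2k,0}\in F_{8k+1}+J,&2\zeta_{2k-1,1}\in F_{8k+1};\\
r=2,&\alpha(k)\ge 2:& 4\zeta_{2k,0}\in F_{8k+3},&\zeta_{2k-1,1}\in F_{8k+3};\\
r=3,&\alpha(k)\ge 1:& 2\zeta_{2k,0}\in F_{8k+5},&\zeta_{2k-1,1}\in F_{8k+3}.
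\end{array}
$$
So $z\in F_{2n-1}+J$ whenever $\alpha(n)\ge 3$.

For the rest of this section assume that $G$ is not $2$-nilpotent. It remains to treat $n=4k+2$ with $k\ge 1$, and $n=3$.

By Frobenius' normal complement theorem \cite[\S 7.4]{Go}, some element of $G$ induces a nontrivial automorphism of odd order on a subgroup $R\subset Q$. Among cyclic $2$-groups and quaternion groups, only $Q_8$ has such an automorphism. We choose the identification of the Sylow subgroup with $Q$ so that $R=\langle\qi,\qj\rangle$. All elements of order $4$ in $R$ are then conjugate in $G$.

Define a subgroup $\Gamma'\subset\Gamma$ of index two as follows. If $|Q|=8$, put $\Gamma'=Q\times C$. If $|Q|>8$, let $\epsilon:Q\to\{\pm1\}$ be the character which is nontrivial on $C$ and has $\epsilon(\qj)=1$, and put $\Gamma'=\{(g,h):\epsilon(g)=\epsilon(h)\}$.

\begin{lemma}\label{fusion}
The sphere $W_i$ is admissible for $\Gamma'$.
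\end{lemma}

\begin{proof}
A stabilizer has the form $\{(xhx^{-1},h):h\in H\}$ with $x\in S^3$ and $H\subset Q$. We must show that conjugation by $x$ agrees on $H$ with a conjugation in $G$. If $|Q|=8$, then $H$ is cyclic, and elements of $Q$ of equal order are conjugate in $G$. So let $|Q|>8$. Then $\epsilon(\qi)=1$, and $\epsilon(xhx^{-1})=\epsilon(h)$ for $h\in H$.

Suppose $H=\langle h\rangle$ is cyclic. If its order is not $4$, then $h\in C$ and $xhx^{-1}$ equals $h$ or $h^{-1}=\qj h\qj^{-1}$. The elements of order $4$ with $\epsilon=-1$ form one conjugacy class of $Q$. Those with $\epsilon=1$ are conjugate in $Q$ to $\qi$ or $\qj$, and so to each other in $G$.

Suppose $H$ is not cyclic. Then $H$ and $xHx^{-1}$ both contain $\qi$. If $x\qi x^{-1}=\pm\qi$, we may assume $x\in S^1$, after replacing $x$ by $\qj x$ if necessary. For $h\in H-C$ we get $xhx^{-1}=x^2h$. So $x^2\in C\cap\ker\epsilon$, whence $x\in C$.

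If $x\qi x^{-1}\ne\pm\qi$, then $|H|=8$, because $\pm\qi$ are the only squares of order $4$ in $Q$. The groups $H=\langle\qi,x^{-1}\qi x\rangle$ and $xHx^{-1}$ lie in $\ker\epsilon$, so both are conjugate to $R$ in $Q$. Finally, $G$ induces all of ${\rm Aut}(R)\cong S_4$. Indeed, this group is generated by the inner automorphisms, an automorphism of order $3$, and conjugation by $\exp(\pi\qi/4)\in C$.
\end{proof}

Lemma \ref{fusion} and the transfer give $2\zeta_{2k,0}\in F_{8k+3}$. By (\ref{short}) and Lemma \ref{levels}, $z\in F_{8k+3}$ for all $k\ge 1$. This settles $n=4k+2$.

Let $n=3$, so that $z=\pm\zeta_{0,0}$. Let $\Gamma/\Gamma'$ act antipodally on $S^\infty$, and put $T=W_0\times S^\infty$. This $\Gamma$-complex is admissible by Lemma \ref{fusion}, and $z$ comes from $H_6^\Gamma(T)$. We claim that the natural map
\begin{equation}\label{edge}
H_6^\Gamma(T)\to H_6(T/\Gamma)
\end{equation}
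is zero.

Triangulate $W_0=S^3$ equivariantly. The kernel $Z=\{\pm(1,1)\}$ of the action lies in $\Gamma'$, and $\Gamma/Z\subset SO(4)$. So the points whose stabilizer is not contained in $\Gamma'$ form a graph $\Sigma$. The stabilizer $H$ of an edge of $\Sigma$ is isomorphic to a subgroup of $Q$, and $H/Z$ is a group of rotations about that edge. Hence $H$ is cyclic. Cyclic stabilizers of order $\ne 4$ lie in $\Gamma'$, so $H\cong\Z_4$.

Remove from $W_0$ small open balls around the midpoints of the edges of $\Sigma$. Call the result $W'$, and put $T'=W'\times S^\infty$. The set $\Sigma\cap W'$ deforms equivariantly onto the vertices of $\Sigma$. So the part of $T'/\Gamma$ lying over it is homotopy equivalent to a disjoint union of copies of $\RP^\infty$. Up to homotopy, the rest of $T'/\Gamma$ is obtained by attaching cells of dimension $\le 3$. Thus $H_6(T'/\Gamma)=0$, and $H_6(T/\Gamma)$ injects into $H_6(T/\Gamma,T'/\Gamma)$.

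By the Thom isomorphism, the map $H_6^\Gamma(T,T')\to H_6(T/\Gamma,T'/\Gamma)$ is a sum of copies of $H_3(H)\to H_3(H/Z)$. The surjection $\Z_4\to\Z_2$ induces zero on $H_3$: it sends the generator of $H^2(\Z_2)$ to twice a generator, and so it is zero on $H^4$. This proves the claim.

The groups $H_6^\Gamma(T,T^{(5)})$ and $H_6(T/\Gamma,T^{(5)}/\Gamma)$ coincide, both being the cokernel of $C_7(T)_\Gamma\to C_6(T)_\Gamma$. As (\ref{edge}) is zero, every class in $H_6^\Gamma(T)$ comes from $T^{(5)}$. Hence $z\in F_5$, as required.

\section{Proof of Theorem \ref{main}: lower bounds in the quaternion case}

Let $G$ have a quaternion Sylow subgroup $P$. We produce an $n$-essential pair whenever (iii) holds. In this section $Q=Q_8$ and $C=\langle\qi\rangle$. Put $\omega=(1+\qi+\qj+\qk)/2$, and let
$$\Theta=Q\cup\omega Q\cup\omega^2Q\subset S^3$$
be the binary tetrahedral group. Conjugation by $\omega$ permutes $\qi,\qj,\qk$ cyclically.

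\begin{lemma}\label{choice}
There are two embeddings of $Q$ in $G$ such that every admissible subgroup of $\Gamma=Q\times Q$, acting on $W_0=S^3$, fixes a point of $\Theta$. If $G$ is $2$-nilpotent, one can arrange that it fixes a point of $\omega Q$.
\end{lemma}

\begin{proof}
Elements of $Q$ of equal order are conjugate in $\Theta$, so a cyclic admissible subgroup always fixes a point of $\Theta$. If $|P|=8$, take two equal embeddings. The automorphisms of $P$ induced by $G$ contain the inner ones with odd index. They therefore lie in $A_4\subset{\rm Aut}(Q)$ and are induced by $\Theta$.

Let $P=\langle t,\qj\rangle$, with $t\in S^1$, have order greater than $8$. Its quaternion subgroups of index $d\ge 2$ form two conjugacy classes, represented by $K_d=\langle t^d,\qj\rangle$ and $L_d=\langle t^d,t\qj\rangle$. Their normalizers in $P$ are $K_{d/2}$ and $L_{d/2}$, where $K_1=L_1=P$. The same holds in every Sylow subgroup of $G$, so these are Sylow subgroups of $N_G(K_d)$ and $N_G(L_d)$. An element of $G$ conjugating $K_d$ to $L_d$ could thus be chosen to conjugate $K_{d/2}$ to $L_{d/2}$ as well. Repeating this, we would find an element of $N_G(P)$ exchanging $K_2$ and $L_2$. This is impossible, since $P$ normalizes both and has odd index in $N_G(P)$.

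Now embed $Q$ as the groups $K_d$ and $L_d$ of order $8$, sending $\qi$ to $\qi$. As they are not conjugate in $G$, all admissible subgroups of $\Gamma$ are cyclic.

If $G$ is $2$-nilpotent, conjugations in $G$ between subgroups of $P$ are induced by elements of $P$. For $|P|>8$ the admissible subgroups then lie in $\langle(\pm\qi,\qi)\rangle$. So for any $|P|$ they fix a point of $Q$. Precomposing the first embedding with conjugation by $\omega^{-1}$ replaces $Q$ by $\omega Q$.
\end{proof}

Fix such embeddings. As before $Z=\{\pm(1,1)\}$, and the Euler class $e$ is defined on $\Gamma/Z\subset SO(4)$. An admissible complex $T$ maps to $T/Z$. Hence, to estimate weights, we need only consider finite $\Gamma/Z$-complexes whose stabilizers are as in Lemma \ref{choice}.

For a class $u$ with coefficients in $\Z_m$, $m$ even, we write $\bar u$ for its reduction mod $2$ and $\frac1m u$ for its image with coefficients in $\QZ$. Let $\tau\in H^3(Q;\Z_8)$ have value $1$ on $[S^3/Q]$. Put $V=Q/\{\pm1\}$. We use three standard facts about $Q$.
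\begin{itemize}
\item The class $q=x^2+xy+y^2\in H^\ast(V;\Z_2)=\Z_2[x,y]$ inflates to zero in $Q$.
\item The class $\bar\tau$ is inflated from $V$.
\item The reduction of $\tau$ mod $4$ is a transfer from $C$, and $\bar\tau$ is a transfer from $\{\pm1\}$. This holds because the homology transfer preserves the fundamental classes of the quotients of $S^3$.
\end{itemize}

\begin{lemma}\label{klein}
Let $Y$ be a finite $V$-complex of dimension $d$ with fixed set $Y_0$.
\begin{itemize}
\item[(a)] The group $H^j_V(Y,Y_0)$ is annihilated by $2$ for $j>d$.
\item[(b)] The inflation $H^j_V(Y,Y_0)\to H^j_Q(Y,Y_0)$ is zero for $j>d+2$.
\item[(c)] With coefficients $\Z_2$, this inflation is zero for $j>d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $H\subset V$ of order two, let $Y_H$ consist of the points whose stabilizer is not contained in $H$. Free cells contribute nothing in degrees $j>d$. In these degrees $H^j_V(Y,Y_H)\cong H^j_V(Y^H,Y_0)$, and therefore
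$$H^j_V(Y,Y_0)=\bigoplus_H H^j_V(Y,Y_H).$$
A complement of $H$ in $V$ acts freely on $Y-Y_H$, so the transfer gives (a). If $V/H$ acts antipodally on $S^2$, then $V$ acts freely on $(Y-Y_H)\times S^2$. So $H^j_V((Y,Y_H)\times S^2)=0$ for $j>d+2$, and Lemma \ref{sphere} gives (b).

Multiplication by $q$ from $H^{j-2}_V(Y,Y_0;\Z_2)$ to $H^j_V(Y,Y_0;\Z_2)$ is onto for $j\ge d+2$ and injective for $j\ge d+3$. For one orbit of cells this holds because $q$ is nonzero on each subgroup of order two. The general case follows by induction and the five lemma. As $q$ inflates to zero, we get (c).
\end{proof}

Next we construct some classes of degree three. Let a finite group $\Lambda\subset SO(4)$ preserve a finite set $O\subset S^3$ whose cardinality is divisible by an even number $m$. The equivariant Poincar\'e dual of $O$ lies in $H^3_\Lambda(S^3;\Z_m)$ and has zero integral over $S^3$. By the Gysin sequence it comes from a unique class
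$$\sigma_O\in H^3(\Lambda;\Z_m).$$
This construction commutes with restriction to subgroups. If $H\subset\Lambda$ acts freely on $S^3$, then
\begin{equation}\label{value}
\sigma_O[S^3/H]=\pm|O|/|H|.
\end{equation}

\begin{lemma}\label{frame}
Suppose that $\Lambda$ contains the group $E\cong\Z_2^3$ of all rotations which are diagonal in some orthonormal basis disjoint from $O$. Then $\bar\sigma_O|E=0$. If $m=8$, then $\sigma_O|E$ also vanishes mod $4$.
\end{lemma}

\begin{proof}
The class $\sigma_O$ vanishes on the stabilizer of any point outside $O$. The stabilizers of the basis vectors are four distinct subgroups of index two in $E$. So the cubic form $\bar\sigma_O|E$ is divisible by four distinct linear forms, and is zero.

Up to homotopy, the reduced cochain complex of $E$ is a sum of complexes $\Z\stackrel{2}{\to}\Z$. For each of these, a mod $8$ class which vanishes mod $2$ also vanishes mod $4$.
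\end{proof}

The set $O=\frac{1+\qi}{\sqrt2}\Theta$ has $24$ points, is disjoint from $\Theta$, and is invariant under $\Theta\times\Theta$. Take $m=8$ and $\sigma=\sigma_O$. Let $\tau_1,\tau_2$ be the pull-backs of $\tau$ from the two factors of $\Gamma$, and define
$$c_i=\tfrac18\,\sigma e^i\tau_2\in H^{4i+6}(\Gamma;\QZ).$$
The classes $\sigma$ and $\tau$ extend to $\Theta\times\Theta$ and $\Theta$, and $H^j(\Theta;\Z_8)=0$ for $j=1,2,6$. Together with (\ref{value}), this shows that $\sigma=\pm3\tau_1\pm3\tau_2$ on $\Gamma$ and that $\tau^2=0$. Thus $c_i=\pm\frac38\tau_1\tau_2(e_1-e_2)^i$, and
\begin{equation}\label{eval}
c_{2k}(J)=0,\qquad c_{2k}(z)=\pm\frac38\binom{2k}{k}.
\end{equation}

\begin{proposition}\label{weights}
One has $\wg(c_i)\ge 4i$, $\ \wg(2c_i)\ge 4i+2$ and $\wg(4c_0)\ge 5$.
\end{proposition}

\begin{proof}
Let $T$ be a finite $\Gamma/Z$-complex of dimension $d$ whose stabilizers fix points of $\Theta$. The first factor of $\Gamma$ acts freely on $T$, and the quotient $Y$ is a $V$-complex. We have
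$$H^\ast_{\Gamma/Z}(T)=H^\ast_V(Y),\qquad H^\ast_\Gamma(T)=H^\ast_Q(Y)$$
with any constant coefficients, and $\tau_2$ corresponds to $\tau$.

The stabilizer in $\Gamma/Z$ of a point lying over $Y_0$ is the full stabilizer $H$ of some $w\in\Theta$. Its normalizer $E=H\times\{\pm1\}$ is the diagonal group of the basis $w,w\qi,w\qj,w\qk$. The preimage of $Y_0$ in $T$ is a disjoint union of spaces $(\Gamma/Z)\times_E T^H$. By Lemma \ref{frame}, $\sigma$ vanishes mod $4$ on $Y_0$.

In particular, $\bar\sigma\bar\tau$ is inflated from $H^6_V(Y,Y_0;\Z_2)$. By Lemma \ref{klein}(c), $4c_0=\frac12\bar\sigma\bar\tau$ vanishes on $T$ if $d\le 4$. This is the last claim.

Now let $d\le 4i+1$ and put $\xi=\sigma e^i\in H_V^{4i+3}(Y;\Z_8)$. Its reduction mod $4$ lifts to a class $\eta\in H_V^{4i+3}(Y,Y_0;\Z_4)$. The integral Bockstein of $\bar\eta$ is twice that of $\eta$, so it is zero by Lemma \ref{klein}(a). Hence $\bar\eta$ is the reduction of an integral class $\gamma\in H_V^{4i+3}(Y,Y_0)$, and $2\gamma=0$. The difference $\xi-\gamma$ vanishes mod $2$. So it is the image of a class $\xi'\in H_V^{4i+3}(Y;\Z_4)$ under $\Z_4\subset\Z_8$. On $T$ we obtain
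\begin{equation}\label{decomp}
c_i=\gamma\cdot\tfrac18\tau+\tfrac14\xi'\tau,\qquad 2c_i=\tfrac12\bar\xi'\bar\tau .
\end{equation}

The class $\bar\tau$ is a transfer from $\{\pm1\}$. The restriction of $\bar\xi'$ to this subgroup is inflated from $H^{4i+3}(Y;\Z_2)=0$. By the projection formula, $2c_i$ vanishes on $T$.

Suppose further that $d\le 4i-1$. The first term of $c_i$ in (\ref{decomp}) vanishes by Lemma \ref{klein}(b). In the second term, $\tau$ mod $4$ is a transfer from $C$. So it suffices to show that $\xi'$ vanishes in $H_C^{4i+3}(Y;\Z_4)$. Let $C/\{\pm1\}=Q/\langle\qj\rangle$ act antipodally on $S^2$. It acts freely on $Y\times S^2$, which has dimension less than $4i+3$. So $\xi'$ vanishes in $H_C^{4i+3}(Y\times S^2;\Z_4)$, and Lemma \ref{sphere} completes the proof.
\end{proof}

By Proposition \ref{weights} and (\ref{eval}), we have $z\notin F_{2n-1}+J$ in the following cases:
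\begin{itemize}
\item $n=4k$ and $\alpha(k)\le 2$, detected by $c_{2k}$;
\item $n=4k+1$ and $\alpha(k)\le 1$, detected by $2c_{2k}$;
\item $n=2$, detected by $4c_0$.
\end{itemize}
It remains to treat a $2$-nilpotent group $G$ when $n=4k+2$ with $\alpha(k)=1$, and when $n=3$. Admissible subgroups now fix points of $\omega Q$. So their elements outside $Z$ are among
\begin{equation}\label{list}
(\pm\qj,\pm\qi),\qquad(\pm\qk,\pm\qj),\qquad(\pm\qi,\pm\qk).
\end{equation}

The subgroup $\Gamma_1=\{(g,h):gh^{-1}\in C\}$ preserves the set $C\subset S^3$. Taking $m=4$, put
$$c'=\tfrac14\,\sigma_Ce^{2k}\tau_2\in H^{8k+6}(\Gamma_1;\QZ).$$
The transfer $z_1$ of $z$ to $\Gamma_1$ is the class of $(S^{4k+3}\times S^{4k+3})/\Gamma_1$. In this manifold $e_1^ke_2^k$ is dual to $(S^3\times S^3)/\Gamma_1$, which fibres over $S^3/Q$ with fibre $S^3/C$. By (\ref{value}), $c'(z_1)=\pm\frac14\binom{2k}{k}$, which is nonzero for $\alpha(k)=1$. The case $n=4k+2$ therefore follows from the next lemma.

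\begin{lemma}
One has $\wg(c')\ge 8k+4$.
\end{lemma}

\begin{proof}
Let $T$ be a finite $\Gamma_1/Z$-complex of dimension at most $d=8k+3$, with stabilizers as above. Then $Y=T/(C\times 1)$ is a $V$-complex, and the cohomology of $T$ is expressed through $Y$ as before. By (\ref{list}), the nontrivial stabilizers in $\Gamma_1/Z$ are conjugate to the group $H$ of order two generated by $(\qk,\qj)$. So $Y$ has no fixed points.

The normalizer of $H$ in $\Gamma_1/Z$ is generated by $(\qk,\qj)$, $(\qi,\qi)$ and $(1,-1)$. It is the diagonal group of the basis $(1\pm\qi)/\sqrt2$, $(\qj\pm\qk)/\sqrt2$. By Lemma \ref{frame}, the class $\xi=\sigma_Ce^{2k}\in H_V^d(Y;\Z_4)$ vanishes mod $2$ on the non-free part $Y_1$ of $Y$. So $\xi|Y_1$ is the image of a mod $2$ class $\eta$ under $\Z_2\subset\Z_4$. The class $\eta$ extends over $Y$, because $H_V^{d+1}(Y,Y_1;\Z_2)=0$. Hence on $T$
$$c'=\tfrac12\eta\bar\tau+\tfrac14\xi_0\tau,$$
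where $\xi_0$ comes from $H_V^d(Y,Y_1;\Z_4)$, and therefore from $H_V^d(Y,Y_1\cup Y^{(d-1)};\Z_4)$.

The first term vanishes by Lemma \ref{klein}(c). The $Q$-equivariant cohomology of $(Y,Y_1\cup Y^{(d-1)})$ is a sum of copies of the cohomology of $\{\pm1\}$, shifted by $d$. In each copy the second term is a multiple of the restriction of $\frac14\tau$ to $\{\pm1\}$. This restriction is zero, since $\tau[\RP^3]=4$.
\end{proof}

For $n=3$ we use $\Gamma_2=\{(g,\pm g)\}$, which preserves $\{\pm1\}\subset S^3$. By (\ref{list}), its admissible subgroups lie in $Z$. The mod $2$ class $\sigma_{\{\pm1\}}\bar\tau_2$ has degree $6$ and is inflated from $\Gamma_2/Z$, so its weight is at least $6$. By (\ref{value}) it is nonzero on $(S^3\times S^3)/\Gamma_2$, which fibres over $S^3/Q$ with fibre $\RP^3$. Hence $z\notin F_5$. This step recovers the theorems of \cite{IM} and \cite{M1}.

By Proposition \ref{crit} and Lemma \ref{sylow}, the proof of Theorem \ref{main} is complete.

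\section{Proof of Theorem \ref{forms}}

The manifold $X=S^n/G$ is the $n$-skeleton of a $K(G,1)$, so Theorem \ref{main} decides whether $\tc(X)=2n+1$. If $n$ is even, then $|G|\le 2$ and none of (i)--(iii) holds. Let $n$ be odd. The Sylow subgroups of $G$ are cyclic or quaternion, and a quaternion group can act freely on $S^n$ only if $n\equiv3\pmod 4$, see \cite[\S VI.9]{Br}. So only (iii) can hold, and it forces $n=3$ and $2$-nilpotence. This proves the first statement.

Let $n=3$ and $|G|\ge 3$. Since $\vv$ is a zero-divisor, the inequality $\tc(X)\ge 6$ follows once $\vv^5\ne0$ on $X\times X$, see \cite[Corollary 4.40]{F2}. It suffices to find a class of weight at least $5$ which is nonzero on $BK^{(3)}\times BL^{(3)}$ for some subgroups $K,L$ of $G$. If $G$ has a quaternion Sylow subgroup, $4c_0$ is such a class.

Suppose all Sylow subgroups are cyclic. Then $G$ is $p$-nilpotent for the least prime $p$ dividing $|G|$, see \cite[\S 7.6]{Go}. If the corresponding Sylow subgroup has order two, it is generated by the antipodal map and so is a direct factor. In that case $G$ is also $p$-nilpotent for the next prime divisor of $|G|$. Hence we can always choose $p$ so that $G$ is $p$-nilpotent with a Sylow $p$-subgroup $P$ of order $m\ge3$.

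Let $x\in H^1(P;\Z_m)$ and $y\in H^2(P;\Z_m)$ be generators. Pulling back $xy^2$ by $(g,h)\mapsto gh^{-1}$ gives the class $(x_1-x_2)(y_1-y_2)^2$. Its weight is at least $5$, because the quotient of an admissible complex by the diagonal is a free $P$-complex. On $S^3/P\times S^3/P$ it equals $-2(x_1-x_2)y_1y_2\neq0$. This completes the proof.

\end{document}
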